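\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\CT}{\mathcal T}
\newcommand{\CP}{\mathcal P}
\newcommand{\CF}{\mathcal F}
\newcommand{\CI}{\mathcal I}
\newcommand{\CC}{\mathcal C}
\newcommand{\CK}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ee}{\mathrm e}
\newcommand{\sD}{\mathsf D}
\newcommand{\sU}{\mathsf U}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\newcommand{\plug}{\mathbin{\widehat{\rhd}}}
\newcommand{\graft}{\mathbin{\widehat{\curvearrowright}}}
\newcommand{\ins}{\mathbin{\widehat{\blacktriangleright}}}
\newcommand{\DCK}{\Delta_{\mathrm{DCK}}}
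\newcommand{\bDCK}{\bar\Delta_{\mathrm{DCK}}}
\newcommand{\DDP}{\Delta_{\mathrm{DP}}}
\newcommand{\scal}[1]{\langle #1\rangle}

\title{A short proof of the algebraic deformation theorem for (S)PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bruned and Manchon that the Hopf algebras of Regularity Structures and of resonance-based schemes for dispersive PDEs are deformations of the Butcher-Connes-Kreimer and extraction-contraction Hopf algebras. We show that a suitable associative product on decorated trees, applied at every node, yields a pre-Lie product together with its Guin-Oudom product and the dual coproduct. Starting from an exponential of commuting derivations, this gives the recentering coproduct. Starting again from the output, it gives the renormalisation coproduct. No binomial identity is needed and no symmetry factor is computed.
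\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Local expansions of solutions to singular SPDEs are indexed by decorated trees. In the theory of Regularity Structures \cite{Hai}, these expansions have to be recentered and renormalised, and Bruned, Hairer and Zambotti \cite{BHZ} encoded the two operations by coproducts $\Delta_2$ and $\Delta_1$. A third coproduct $\DCK$ governs the local error of the schemes of Bruned and Schratz \cite{BS} for dispersive equations. All three resemble either the Butcher-Connes-Kreimer coproduct \cite{But,CK} or the extraction-contraction coproduct \cite{CHV,CEM}, with additional terms coming from Taylor expansions.

Bruned and Manchon \cite{BM} turned this resemblance into a theorem. They deform three pre-Lie products, namely plugging, grafting and insertion, and recover the coproducts by the Guin-Oudom procedure and duality. We recall their definitions in Section~\ref{sec:products}, with a parameter $h$ in front of the Taylor terms. Their setting is $h=1$.

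\begin{theorem}[Bruned-Manchon]\label{thm:main}
The coproducts of \cite{BHZ} and \cite{BS} are deformations of the Butcher-Connes-Kreimer and extraction-contraction coproducts. More precisely, the following holds for every $h$.
\begin{enumerate}
\item[(i)] The deformed plugging $\plug$ is pre-Lie. After merging roots, its Guin-Oudom product gives an associative product $\star_2$ on trees, which is dual to $\Delta_2$.
\item[(ii)] The deformed grafting $\graft$ is pre-Lie, and its Guin-Oudom product $\star_0$ is dual to $\DCK$. It is the image of ordinary grafting under a linear isomorphism $\Theta$.
\item[(iii)] The deformed insertion $\ins$ is pre-Lie, and its Guin-Oudom product $\star_1$ is dual to $\Delta_1$. It is in cointeraction with $\star_2$ and with deformed grafting.
\item[(iv)] Each of these products equals its undeformed version, which is its value at $h=0$, plus terms of lower grading. At $h=0$, the maps $\DCK$ and $\Delta_2$ are Butcher-Connes-Kreimer coproducts and $\Delta_1$ is the extraction-contraction coproduct.
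\end{enumerate}
\end{theorem}

This is Theorem~1.1 of \cite{BM}, in the precise form given there by Theorems 2.7, 3.4, 3.16 and 3.24, together with the cointeraction of Theorem 3.25. The original proof handles the three products separately. The pre-Lie identities come from planar trees and free magmatic algebras for grafting, from the Chu-Vandermonde identity for plugging, and from a decomposition of trees for insertion. Each duality then needs its own induction.

Our proof replaces these arguments by one statement, Proposition~\ref{prop:main}. Given an associative product $\diamond$ on trees and an element $g$, let $N_g$ multiply by $g$ at every node, from the leaves down to the root. Under a natural compatibility condition, associativity gives in one line
\[
N_gN_{g'}=N_{N_gg'}.
\]
The part of this identity that is linear in $g-\one$ is the Guin-Oudom recursion, and it contains the pre-Lie identity. The adjoint of the recursion defining $N_g$ is the recursion defining the coproduct. We use the proposition once in each row of the following diagram:
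\[
\begin{array}{ccccccc}
\circledast&\xrightarrow{\ \text{every node}\ }&\plug&\xrightarrow{\ \text{Guin-Oudom}\ }&\star_2&\xrightarrow{\ \text{dual}\ }&\Delta_2\\[4pt]
\star_2^{\mathrm{op}}&\xrightarrow{\ \text{every node}\ }&\ins&\xrightarrow{\ \text{Guin-Oudom}\ }&\star_1&\xrightarrow{\ \text{dual}\ }&\Delta_1.
\end{array}
\]
Here $\circledast$ is the deformed plugging at the root. It is the only place where the deformation enters, and it is associative because it is an instance of Gerstenhaber's exponential formula \cite{Ger}. Grafting is obtained by restricting the first row. The cointeraction appears when we check the compatibility condition in the second row.

Let us describe the closest earlier work. Foissy \cite{Foi25} has simplified and generalised part (ii), by writing deformed grafting and $\Theta$ as exponentials. Our Theorem~\ref{thm:theta} reproduces his argument for $\Theta$, and we claim no improvement on it. Bruned and Katsetsiadis \cite{BK} obtain $\star_2$ from a post-Lie algebra, whose bracket is the commutator of $\circledast$; see also \cite{Foi25}. These works do not treat the pre-Lie products of plugging and insertion.

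Several of our tools are borrowed. The recursion $M=M^\circ R$ and the induction in Lemma~\ref{lem:coint} are due to Bruned \cite{Bru}. The adjoint of $R$ was written as a multiplication for $\star_2$, and its associativity exploited, by Bailleul and Bruned \cite{BB}. Defining insertion through $\star_2$ is an idea of \cite{BM}. Lemma~\ref{lem:GO} is a form of the known link between pre-Lie algebras, their formal groups and Hopf algebras \cite{LR,DSV}. What we add is Proposition~\ref{prop:main} and the fact that it accounts for all three products. The only result used without proof is the Guin-Oudom theorem.

The paper is organised as follows. Section~\ref{sec:general} fixes the notation and proves Proposition~\ref{prop:main}. Section~\ref{sec:products} applies it and proves parts (i) to (iii) of Theorem~\ref{thm:main}. Section~\ref{sec:applications} proves part (iv) and returns to the coproducts of \cite{BS} and \cite{BHZ}.

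\section{Pre-Lie products from associative products}\label{sec:general}

In this section, we recall decorated trees and the Guin-Oudom procedure. We then iterate an associative product along a tree. The deformation plays no role yet.

\subsection{Decorated trees and duality}

We work over a field $\mathbf k$ of characteristic zero. Let $\mathfrak L$ be any set of types, and let $\CT$ be the linear span of the non-planar rooted trees with edges decorated by $\mathfrak L\times\N^{d+1}$ and nodes decorated by $\N^{d+1}$. For an edge decoration $a$ and $\ell\in\N^{d+1}$, the expression $a\pm\ell$ modifies the second component. A tree with a negative entry in a decoration is zero. We write $|\ell|=\sum_i\ell_i$, and $(\epsilon_i)$ for the canonical basis of $\N^{d+1}$.

The \emph{tree product} merges two roots and adds their decorations. The single node decorated by $k$ is $X^k$, and we set $X_i=X^{\epsilon_i}$ and $\one=X^0$. The \emph{planted tree} $\CI_a(\tau)$ joins $\tau$ to a new root, decorated by $0$, through an edge decorated by $a$. Planted trees span a space $\CP$. Every tree factorises uniquely as $X^k\prod_j\CI_{a_j}(\tau_j)$. Hence $\CT$ is the polynomial algebra on the $X_i$ and the planted trees, which we call its \emph{generators}, and $S(\CP)$ is a subalgebra of $\CT$. For a node $v$ of $\tau$, let $P_v\tau$ be the subtree formed by $v$ and its descendants. Replacing this subtree by $\eta$ gives $\tau[v\leftarrow\eta]$, which we extend linearly in $\eta$.

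As in \cite{BM}, the tree $\one$ is identified with the empty forest. The algebra of forests is therefore $\CF=S(\CT')$, where $\CT'$ is spanned by the trees other than $\one$. The linear map $\CC:\CT\to\CF$ views a tree as a forest, with $\CC\one=1$. The algebra morphism $\CK:\CF\to\CT$ merges the roots of a forest, so that $\CK\CC=\id$.

A symmetric bilinear form on a space $L$ extends to $S(L)$ by
\begin{equation}\label{eq:pairing}
\scal{x_1\cdots x_n,\,y_1\cdots y_m}=\delta_{nm}\sum_{p\in\mathfrak S_n}\prod_j\scal{x_j,y_{p(j)}}.
\end{equation}
We apply this recursively to $\CT$, starting from
\[
\scal{X_i,X_j}=\delta_{ij},\qquad\scal{X_i,\CI_a(\tau)}=0,\qquad\scal{\CI_a(\sigma),\CI_b(\tau)}=\delta_{ab}\scal{\sigma,\tau},
\]
and then to $\CF$. Distinct trees are orthogonal and $\scal{\tau,\tau}$ is the symmetry factor of $\tau$, so this is the pairing of \cite{BM}. The following standard facts are read off \eqref{eq:pairing}.
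\begin{itemize}
\item The product of $S(L)$ is adjoint to the multiplicative coproduct $\Delta$ for which $L$ is primitive.
\item Adjoint endomorphisms of $L$ extend to adjoint derivations of $S(L)$. On $\CT$, multiplication by $X_i$ is adjoint to $\partial_i=\partial/\partial X_i$.
\item For $x\in L$ and $\ee^x=\sum_nx^n/n!$, the linear form $\scal{\ee^x,\cdot}$ is the character of $S(L)$ extending $\scal{x,\cdot}$.
\end{itemize}
Identities involving $\ee^x$ and $\ee^y$ are understood degree by degree in $x$ and $y$. Since the powers $x^n$ span $S(L)$, a linear identity can be tested on exponentials.

The symbol $\hot$ allows infinite sums of tensors of basis elements. Such sums are determined by their pairings with finite sums. They can be multiplied, because a tree or a forest has finitely many factorisations, and a linear map which has an adjoint acts on them termwise. In the coproducts of Section~\ref{sec:products}, each unbounded index $\ell$ is added to a decoration on both sides of $\hot$. Fixing either side thus leaves finitely many terms. A product $\star$ is \emph{dual} to a coproduct $\Delta_\star$ if $\scal{w\star w',\rho}=\scal{w\otimes w',\Delta_\star\rho}$ for all $w,w',\rho$.

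\subsection{Reminder on the Guin-Oudom procedure}

A product $\bullet$ on $L$ is \emph{pre-Lie} if $x\bullet(y\bullet z)-(x\bullet y)\bullet z$ is symmetric in $x$ and $y$. Write $\Delta w=\sum w^{(1)}\otimes w^{(2)}$. The theorem of Guin and Oudom \cite{GO} states that such a product has a unique extension to $S(L)$ for which $1\bullet w=w$, $w\bullet1$ is the counit of $w$, and
\begin{align}
w\bullet(w'w'')&=\textstyle\sum(w^{(1)}\bullet w')(w^{(2)}\bullet w''),\notag\\
(xw)\bullet z&=x\bullet(w\bullet z)-(x\bullet w)\bullet z,\qquad x,z\in L.\label{eq:GOrec}
\end{align}
Moreover, the \emph{Guin-Oudom product} $w\star w'=\sum w^{(1)}(w^{(2)}\bullet w')$ makes $(S(L),\star,\Delta)$ a Hopf algebra, isomorphic to the enveloping algebra of $L$.

For $x\in L$, the map $x\bullet{}$ is a derivation of $S(L)$. Since $\ee^x$ is group-like, the map $\ee^x\bullet{}$ is multiplicative, and so
\begin{equation}\label{eq:group}
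\ee^x\star\ee^y=\ee^{x+\ee^x\bullet y}.
\end{equation}
This formula lets us recognise a Guin-Oudom product and its dual.

\begin{lemma}\label{lem:GO}
Let $\bullet:S(L)\otimes L\to L$ be a linear map such that $1\bullet z=z$ and
\begin{equation}\label{eq:action}
\ee^x\bullet(\ee^y\bullet z)=\ee^{x+\ee^x\bullet y}\bullet z,\qquad x,y,z\in L.
\end{equation}
Then $\bullet$ is the Guin-Oudom extension of a pre-Lie product on $L$. If $L$ is $\CP$ or $\CT'$, and a multiplicative map $\Delta_\bullet:S(L)\to S(L)\hot S(L)$ satisfies
\begin{equation}\label{eq:dualgen}
\scal{\ee^x\otimes\ee^y,\Delta_\bullet\rho}=\scal{x+\ee^x\bullet y,\rho},\qquad x,y,\rho\in L,
\end{equation}
then the Guin-Oudom product is dual to $\Delta_\bullet$.
\end{lemma}

\begin{proof}
The terms of degree $1$ in $x$ and $n$ in $y$ in \eqref{eq:action} give
\[
x\bullet(y^n\bullet z)=\bigl(xy^n+n(x\bullet y)y^{n-1}\bigr)\bullet z.
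\]
For $n=1$, this shows that $x\bullet(y\bullet z)-(x\bullet y)\bullet z=(xy)\bullet z$ is symmetric in $x$ and $y$. For general $n$, it is \eqref{eq:GOrec} with $w=y^n$, and this recursion determines the extension. Finally, $\scal{\ee^x\otimes\ee^y,\Delta_\bullet\,\cdot}$ is a character of $S(L)$. By \eqref{eq:group}, so is $\scal{\ee^x\star\ee^y,\cdot}$. They agree on $L$ by \eqref{eq:dualgen}, hence everywhere.
\end{proof}

\subsection{Iterating a product along a tree}\label{sec:iterate}

Fix an associative product $\diamond$ on $\CT$ with unit $\one$, dual to $\Delta_\diamond:\CT\to\CT\hot\CT$. We assume that $\Delta_\diamond\one=\one\otimes\one$, that $\Delta_\diamond$ preserves the total number of edges, and that $\Delta_\diamond\tau$ has finitely many terms with any given left factor. These three properties will be visible on the formulae in both our examples.

For a linear map $N:\CT\to\CT$, let $N^\circ$ be the morphism for the tree product given by
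\[
N^\circ X_i=X_i,\qquad N^\circ\CI_a(\tau)=\CI_a(N\tau).
\]
Clearly $(NN')^\circ=N^\circ N'^\circ$. For $g\in\CT$, we set $R_g=(\scal{g,\cdot}\otimes\id)\Delta_\diamond$, which is adjoint to $\tau\mapsto g\diamond\tau$. We then define $N_g$ and $M_g$ by
\begin{equation}\label{eq:NM}
N_g\tau=g\diamond N_g^\circ\tau,\qquad M_g=M_g^\circ R_g.
\end{equation}
Each recursion has a unique solution. Indeed, $N^\circ\tau$ only involves $N$ on trees with fewer edges than $\tau$, and $R_g$ does not increase the number of edges. In particular $N_\one=\id$ and $N_g\one=g$.

By induction, $N_g\tau$ is a polynomial in $g$, with one factor $g$ for each node of $\tau$. Polarising, we get unique linear maps $\bullet,\bullet^\circ:S(\CT)\otimes\CT\to\CT$ such that
\begin{equation}\label{eq:bullet}
N_{\one+x}\tau=\ee^x\bullet\tau,\qquad N^\circ_{\one+x}\tau=\ee^x\bullet^\circ\tau,\qquad x\in\CT.
\end{equation}
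In the term of degree one, $x$ is used at one node and $\one$ at all the others. Thus
\begin{equation}\label{eq:prelie}
x\bullet\tau=\sum_{v\in\tau}\tau[v\leftarrow x\diamond P_v\tau],
\end{equation}
and $x\bullet^\circ\tau$ is the same sum without the root.

On the dual side, let $\mu$ be the product of $\CF$. We define $\delta,\delta^\circ:\CT\to\CF\hot\CT$ by the same kind of recursion, with $\delta^\circ$ multiplicative:
\begin{equation}\label{eq:delta}
\delta=(\mu\otimes\id)(\CC\otimes\delta^\circ)\Delta_\diamond,\qquad
\delta^\circ X_i=1\otimes X_i,\qquad\delta^\circ\CI_a(\tau)=(\id\otimes\CI_a)\delta\tau.
\end{equation}
The \emph{coproduct on forests} attached to $\delta$ is the multiplicative map $\Delta_\bullet:\CF\to\CF\hot\CF$ equal to $(\id\otimes\CC)\delta$ on $\CT'$.

\begin{lemma}\label{lem:adjoint}
For every $g\in\CT$, the maps $N_g$ and $N_g^\circ$ are adjoint to $M_g$ and $M_g^\circ$. For $w\in\CF$ and $\tau,\rho\in\CT$, one has
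\begin{equation}\label{eq:adjoint}
\scal{w\bullet\tau,\rho}=\scal{w\otimes\tau,\delta\rho},\qquad\scal{w\bullet^\circ\tau,\rho}=\scal{w\otimes\tau,\delta^\circ\rho}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\scal{N_g\sigma,\cdot}=\scal{\sigma,M_g\,\cdot}$ for all trees $\sigma$ with fewer edges than $\tau$. Then \eqref{eq:pairing} gives $\scal{N_g^\circ\tau,\cdot}=\scal{\tau,M_g^\circ\,\cdot}$. Hence
\[
\scal{N_g\tau,\rho}=\scal{N_g^\circ\tau,R_g\rho}=\scal{\tau,M_g\rho},
\]
and the first claim follows by induction.

Now let $g=\one+x$ with $x\in\CT'$. The character $\chi=\scal{\ee^x,\cdot}$ of $\CF$ satisfies $\chi\CC=\scal{g,\cdot}$. Applying $\chi\otimes\id$ to \eqref{eq:delta} therefore gives the recursion for $M_g$. So $(\chi\otimes\id)\delta=M_g$ and $(\chi\otimes\id)\delta^\circ=M_g^\circ$, which is \eqref{eq:adjoint} for $w=\ee^x$.
\end{proof}

\begin{proposition}\label{prop:main}
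Assume that
\begin{equation}\label{eq:H}
N_g^\circ(\sigma\diamond\tau)=N_g^\circ\sigma\diamond N_g^\circ\tau\qquad\text{for all }g,\sigma,\tau\in\CT.
\end{equation}
Then \eqref{eq:prelie} is a pre-Lie product on $\CT$, whose Guin-Oudom extension is given by \eqref{eq:bullet}. The space $\CT'$ is a pre-Lie subalgebra, and the Guin-Oudom product on $\CF=S(\CT')$ is dual to $\Delta_\bullet$.
\end{proposition}

\begin{proof}
By \eqref{eq:H} and associativity,
\[
N_gN_{g'}\tau=g\diamond N_g^\circ(g'\diamond N_{g'}^\circ\tau)=(g\diamond N_g^\circ g')\diamond N_g^\circ N_{g'}^\circ\tau=(N_gg')\diamond(N_gN_{g'})^\circ\tau.
\]
Uniqueness in \eqref{eq:NM} yields $N_gN_{g'}=N_{N_gg'}$. For $g=\one+x$ and $g'=\one+y$, we have $N_gg'=\one+x+\ee^x\bullet y$. So we have proved \eqref{eq:action}, and Lemma~\ref{lem:GO} gives the first claim.

Since $M_g\one=\scal{g,\one}\one$, the adjoint $N_g$ preserves the orthogonal complement $\CT'$ of $\one$. Hence $\CT'$ is a subalgebra. For $x,y,\rho\in\CT'$, identity \eqref{eq:adjoint} gives
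\[
\scal{\ee^x\otimes\ee^y,\Delta_\bullet\rho}=\scal{\ee^x\otimes(\one+y),\delta\rho}=\scal{N_{\one+x}(\one+y),\rho}=\scal{x+\ee^x\bullet y,\rho}.
\]
This is \eqref{eq:dualgen}, and Lemma~\ref{lem:GO} gives the duality.
\end{proof}

\section{Deformations of the three products}\label{sec:products}

We now fix $h\in\mathbf k$ and write $c_\ell=h^{|\ell|}/\ell!$. Each subsection starts with the definitions of \cite{BM}, which correspond to $h=1$. Plugging comes first, since the other two products are built from it. Sums over $\ell$ run over $\N^{d+1}$.

\subsection{Deformation of the plugging product}

Let $\sigma=X^k\prod_{j=1}^n\CI_{a_j}(\sigma_j)$ and $\tau=X^m\tau_0$ with $\tau_0\in S(\CP)$. The deformed plugging at the root is
\begin{equation}\label{eq:rootplug}
\sigma\circledast\tau=\sum_{\substack{\ell_1,\dots,\ell_n\in\N^{d+1}\\ \ell:=\ell_1+\dots+\ell_n\le m}}\frac{h^{|\ell|}\,m!}{(m-\ell)!\,\ell_1!\cdots\ell_n!}\,X^{k+m-\ell}\,\tau_0\prod_{j=1}^n\CI_{a_j-\ell_j}(\sigma_j),
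\end{equation}
and the deformed plugging is
\[
\sigma\plug\tau=\sum_{v\in\tau}\tau[v\leftarrow\sigma\circledast P_v\tau].
\]
The recentering coproduct $\Delta_2:\CT\to\CT\hot\CT$ is multiplicative, with
\begin{equation}\label{eq:Delta2}
\Delta_2X_i=X_i\otimes\one+\one\otimes X_i,\qquad
\Delta_2\CI_a(\tau)=(\id\otimes\CI_a)\Delta_2\tau+\sum_\ell c_\ell\,\CI_{a+\ell}(\tau)\otimes X^\ell.
\end{equation}
It has a version on forests, in which branches cut at different nodes are kept apart. This is defined through the multiplicative map $\DDP:\CT\to(\CT\otimes\CF)\hot\CT$ given by
\begin{equation}\label{eq:DP}
\begin{aligned}
\DDP X_i&=X_i\otimes1\otimes\one+\one\otimes1\otimes X_i,\\
\DDP\CI_a(\tau)&=\one\otimes(\id\otimes\CI_a)\delta_2\tau+\sum_\ell c_\ell\,\CI_{a+\ell}(\tau)\otimes1\otimes X^\ell,
\end{aligned}
\end{equation}
where $\delta_2=(\mu\otimes\id)(\CC\otimes\id\otimes\id)\DDP$ adds the distinguished tree to the forest. We denote by $\Delta_2^\CF$ the coproduct on forests attached to $\delta_2$.

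\begin{lemma}\label{lem:root}
The product $\circledast$ is associative with unit $\one$. It satisfies $N^\circ(\sigma\circledast\tau)=N^\circ\sigma\circledast N^\circ\tau$ for every linear map $N$. It is dual to the multiplicative map given by
\[
\Delta_\circledast X_i=X_i\otimes\one+\one\otimes X_i,\qquad\Delta_\circledast\CI_a(\tau)=\one\otimes\CI_a(\tau)+\sum_\ell c_\ell\,\CI_{a+\ell}(\tau)\otimes X^\ell.
\]
\end{lemma}

\begin{proof}
Let $\sD_i$ and $\sU_i$ be the derivations of $\CT$ which vanish on the $X_j$ and send $\CI_a(\tau)$ to $\CI_{a-\epsilon_i}(\tau)$ and $\CI_{a+\epsilon_i}(\tau)$ respectively. They are adjoint to each other. The maps $\sD_i$ and $\partial_j$ all commute with one another and with $N^\circ$, as one sees on generators. By the Leibniz rule, \eqref{eq:rootplug} reads
\[
\sigma\circledast\tau=\sum_\ell c_\ell\,(\sD^\ell\sigma)(\partial^\ell\tau)=\mathsf m\,\exp(C)(\sigma\otimes\tau),\qquad C=h\sum_i\sD_i\otimes\partial_i,
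\]
where $\mathsf m$ is the tree product. This shows that $\one$ is a unit and that $N^\circ$ is a morphism.

Let $C_{pq}$ denote $C$ acting on the factors $p$ and $q$ of $\CT^{\otimes3}$. These operators commute. By the Leibniz rule again, both bracketings of $\sigma\circledast\tau\circledast\rho$ are obtained by applying $\exp(C_{12}+C_{13}+C_{23})$ to $\sigma\otimes\tau\otimes\rho$ and multiplying the three factors. Hence $\circledast$ is associative.

The adjoint of $\mathsf m\exp(C)$ is $\exp(C^*)\Delta$, with $C^*=h\sum_i\sU_i\otimes X_i$. As $C^*$ is a derivation of $\CT\otimes\CT$, this adjoint is multiplicative. On generators it takes the stated values.
\end{proof}

The map $\CK$ has an adjoint $\CK^*:\CT\to\CF$, because each tree comes from finitely many forests. Following \cite{BM}, we set
\[
\sigma\star_2\tau=(\CK^*\sigma)\plug\tau,\qquad\sigma,\tau\in\CT,
\]
where $\plug$ stands for the Guin-Oudom extension provided by the next theorem.

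\begin{theorem}\label{thm:plug}
The product $\plug$ is pre-Lie. Its Guin-Oudom product $\star_2^\CF$ on $\CF$ is dual to $\Delta_2^\CF$, and $\scal{w\plug\tau,\rho}=\scal{w\otimes\tau,\delta_2\rho}$. The product $\star_2$ is associative with unit $\one$ and dual to $\Delta_2$, and $\CK^*$ embeds $(\CT,\star_2)$ into $(\CF,\star_2^\CF)$.
\end{theorem}

\begin{proof}
Take $\diamond=\circledast$ in Section~\ref{sec:iterate}. Then \eqref{eq:prelie} is $\plug$, and \eqref{eq:H} holds by Lemma~\ref{lem:root}. The map $(\id\otimes\delta^\circ)\Delta_\circledast$ is multiplicative and satisfies the recursion \eqref{eq:DP}, so $\delta=\delta_2$. The statements on forests now follow from Proposition~\ref{prop:main} and \eqref{eq:adjoint}.

Applying the algebra morphism $\tau\otimes F\mapsto\tau\,\CK(F)$ to the first two factors in \eqref{eq:DP} gives the recursion \eqref{eq:Delta2}. Hence $(\CK\otimes\id)\delta_2=\Delta_2$, which means that $\star_2$ is dual to $\Delta_2$. It also follows that $(\CK\otimes\CK)\Delta_2^\CF=\Delta_2\CK$, as both sides are multiplicative and agree on trees. Taking adjoints, we get
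\[
\CK^*\sigma\star_2^\CF\CK^*\tau=\CK^*(\sigma\star_2\tau).
\]
Since $\CK$ is onto, $\CK^*$ is injective, and $\CK^*\one=1$. So $\star_2$ inherits associativity and its unit from $\star_2^\CF$.
\end{proof}

\begin{remark}
We use the actual adjoint of $\CK$, which distributes a monomial over the nodes with multinomial coefficients. For instance,
\[
X_i^2\star_2\CI_a(\one)=X_i^2\CI_a(\one)+2X_i\CI_a(X_i)+\CI_a(X_i^2).
\]
These coefficients are not displayed in the expansion of $\CK^*$ in \cite{BM}, but duality with $\Delta_2$ forces them.
\end{remark}

\subsection{Deformation of the grafting product}

Let $\sigma\curvearrowright^a_v\tau$ be the tree obtained by joining the root of $\sigma$ to the node $v$ of $\tau$ through an edge decorated by $a$, and let $\curvearrowright^a$ be the sum of these operations over $v$. Write $\mathfrak n_v$ for the decoration of $v$, and $\uparrow_v^{-\ell}$ for the operation subtracting $\ell$ from it. The deformed grafting is
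\begin{equation}\label{eq:graft}
\sigma\graft^a\tau=\sum_{v\in\tau}\sum_\ell h^{|\ell|}\binom{\mathfrak n_v}{\ell}\,\sigma\curvearrowright_v^{a-\ell}(\uparrow_v^{-\ell}\tau).
\end{equation}
It defines a product on $\CP$ by $\CI_a(\sigma)\graft\CI_b(\tau)=\CI_b(\sigma\graft^a\tau)$. Comparing with \eqref{eq:rootplug}, and noting that $\CK^*$ fixes planted trees, we have
\begin{equation}\label{eq:graftstar}
\sigma\graft^a\tau=\CI_a(\sigma)\plug\tau=\CI_a(\sigma)\star_2\tau.
\end{equation}
The multiplicative maps $\bDCK:\CT\to S(\CP)\hot\CT$ and $\DCK:S(\CP)\to S(\CP)\hot S(\CP)$ are defined by $\bDCK X_i=\one\otimes X_i$ and
\begin{equation}\label{eq:DCK}
\begin{aligned}
\bDCK\CI_a(\tau)&=(\id\otimes\CI_a)\bDCK\tau+\sum_\ell c_\ell\,\CI_{a+\ell}(\tau)\otimes X^\ell,\\
\DCK\CI_a(\tau)&=(\id\otimes\CI_a)\bDCK\tau+\CI_a(\tau)\otimes\one.
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:graft}
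The product $\graft$ is pre-Lie on $\CP$, with Guin-Oudom extension $w\graft\CI_b(\tau)=\CI_b(w\star_2\tau)$. Its Guin-Oudom product $\star_0$ is the restriction of $\star_2$ to $S(\CP)$, and it is dual to $\DCK$. Moreover, $\scal{w\star_2\tau,\rho}=\scal{w\otimes\tau,\bDCK\rho}$ for $w\in S(\CP)$ and $\tau,\rho\in\CT$.
\end{theorem}

\begin{proof}
The orthogonal projection $\pi:\CT\to S(\CP)$ is the algebra morphism that sets each $X_i$ to zero. Comparing \eqref{eq:Delta2} with \eqref{eq:DCK} gives
\begin{equation}\label{eq:proj}
(\pi\otimes\id)\Delta_2=\bDCK,\qquad(\pi\otimes\pi)\Delta_2=\DCK\pi.
\end{equation}
The first identity proves the last claim.

Set $w\bullet\CI_b(\tau)=\CI_b(w\star_2\tau)$ for $w\in S(\CP)$. By \eqref{eq:graftstar}, this extends $\graft$. For $x,y\in\CP$ and $\rho=\CI_a(\eta)$, we have
\[
\scal{\ee^x\otimes\ee^y,\DCK\rho}=\scal{x,\rho}+\scal{\ee^x\otimes y,(\id\otimes\CI_a)\bDCK\eta}=\scal{x+\ee^x\bullet y,\rho},
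\]
which is \eqref{eq:dualgen}. By the second identity in \eqref{eq:proj}, the character $\scal{\ee^x\star_2\ee^y,\cdot}$ of $\CT$ takes these values on $\CP$ and vanishes on the $X_i$. Therefore $\ee^x\star_2\ee^y=\ee^{x+\ee^x\bullet y}$. Associativity of $\star_2$ now gives \eqref{eq:action}, and we conclude by Lemma~\ref{lem:GO} and \eqref{eq:group}.
\end{proof}

In the next statement, nodes may also carry labels from an arbitrary set, which \eqref{eq:graft} leaves unchanged. The proof is that of Foissy \cite{Foi25}.

\begin{theorem}\label{thm:theta}
There is a unique linear map $\Theta$ which fixes the single nodes and satisfies $\Theta(\sigma\curvearrowright^a\tau)=\Theta\sigma\graft^a\Theta\tau$ for all $\sigma,\tau,a$. It is an isomorphism.
\end{theorem}

\begin{proof}
For an edge $e$ whose endpoint nearer the root is $v$, let $C_e=h\sum_i\sD_{e,i}\partial_{v,i}$. Here $\sD_{e,i}$ subtracts $\epsilon_i$ from the decoration of $e$, and $\partial_{v,i}$ applies $\partial_i$ to the monomial $X^{\mathfrak n_v}$. On the decorations of a given tree, the $C_e$ commute and are locally nilpotent. Hence $\Theta=\exp(\sum_eC_e)$ is invertible, and it fixes the single nodes.

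The term of \eqref{eq:graft} indexed by $v$ is $\exp(C_e)(\sigma\curvearrowright_v^a\tau)$, where $e$ is the new edge. The other edges of $\sigma\curvearrowright_v^a\tau$ are those of $\sigma$ and those of $\tau$. This gives the morphism property.

For uniqueness, observe that $\CI_a(\sigma)\tau$ differs from $\sigma\curvearrowright^a\tau$ by trees with the same number of nodes and fewer edges at the root. By induction on these two numbers, the single nodes generate all trees under the products $\curvearrowright^a$.
\end{proof}

Setting $\Theta\CI_a(\tau)=\CI_a(\Theta\tau)$ on the space $\CP$, whose roots are left undecorated, gives the corresponding isomorphism from $\curvearrowright$ to $\graft$.

\subsection{Deformation of the insertion product and cointeraction}

The deformed insertion is
\[
\sigma\ins\tau=\sum_{v\in\tau}\tau[v\leftarrow P_v\tau\star_2\sigma].
\]
The renormalisation coproduct is defined on trees by maps $\Delta_1,\Delta_\circ:\CT\to\CF\hot\CT$, with $\Delta_\circ$ multiplicative and
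\begin{equation}\label{eq:Delta1}
\Delta_1=\mathcal M(\Delta_\circ\otimes\id)\Delta_2,\qquad\Delta_\circ X_i=1\otimes X_i,\qquad\Delta_\circ\CI_a(\tau)=(\id\otimes\CI_a)\Delta_1\tau,
\end{equation}
where $\mathcal M(F\otimes\tau\otimes\eta)=F\,\CC(\eta)\otimes\tau$. The attached coproduct on forests is also denoted by $\Delta_1$.

We apply Section~\ref{sec:iterate} a second time, with $\sigma\diamond\tau=\tau\star_2\sigma$. This product is associative by Theorem~\ref{thm:plug}, and $\Delta_\diamond$ is $\Delta_2$ with its factors exchanged. Then \eqref{eq:prelie} is $\ins$ and \eqref{eq:delta} is \eqref{eq:Delta1}. We write $\ins^\circ$ for $\bullet^\circ$, the insertion away from the root. Only \eqref{eq:H} remains to be checked.

\begin{lemma}\label{lem:coint}
For this choice of $\diamond$ and every $g\in\CT$, one has
\[
\Delta_2M_g^\circ=(M_g^\circ\otimes M_g^\circ)\Delta_2,\qquad\Delta_2M_g=(M_g^\circ\otimes M_g)\Delta_2.
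\]
\end{lemma}

\begin{proof}
We drop the index $g$ and argue by induction on the number of edges. The first identity is clear on monomials. Suppose that it holds on trees with at most $n$ edges, and let $\tau$ be such a tree. Since $R$ is adjoint to right multiplication by $g$, associativity of $\star_2$ gives $\Delta_2R=(\id\otimes R)\Delta_2$. As $R$ adds no edges, we get
\[
\Delta_2M\tau=\Delta_2M^\circ R\tau=(M^\circ\otimes M^\circ)\Delta_2R\tau=(M^\circ\otimes M)\Delta_2\tau,
\]
which is the second identity on $\tau$. Using it in \eqref{eq:Delta2} gives
\[
\Delta_2M^\circ\CI_a(\tau)=(M^\circ\otimes\CI_aM)\Delta_2\tau+\sum_\ell c_\ell\,\CI_{a+\ell}(M\tau)\otimes X^\ell=(M^\circ\otimes M^\circ)\Delta_2\CI_a(\tau).
\]
Both sides of the first identity are multiplicative, so it holds on all trees with at most $n+1$ edges.
\end{proof}

\begin{theorem}\label{thm:ins}
The product $\ins$ is pre-Lie, and its Guin-Oudom product $\star_1$ on $\CF$ is dual to $\Delta_1$. For $w\in\CF$ and $\sigma,\tau,\rho\in\CT$, one has
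\[
\scal{w\ins\tau,\rho}=\scal{w\otimes\tau,\Delta_1\rho},\qquad\scal{w\ins^\circ\tau,\rho}=\scal{w\otimes\tau,\Delta_\circ\rho},
\]
together with the cointeraction identities
\begin{align*}
w\ins(\sigma\star_2\tau)&=\textstyle\sum(w^{(1)}\ins^\circ\sigma)\star_2(w^{(2)}\ins\tau),\\
w\ins(\sigma\graft^a\tau)&=\textstyle\sum(w^{(1)}\ins\sigma)\graft^a(w^{(2)}\ins\tau).
\end{align*}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:adjoint}, the adjoint of the first identity of Lemma~\ref{lem:coint} is \eqref{eq:H}. So Proposition~\ref{prop:main} and \eqref{eq:adjoint} give everything except the cointeraction. The adjoint of the second identity is
\[
N_g(\sigma\star_2\tau)=N_g^\circ\sigma\star_2N_g\tau.
\]
For $g=\one+x$, this is the first cointeraction identity with $w=\ee^x$. Replacing $\sigma$ by $\CI_a(\sigma)$ and using \eqref{eq:graftstar} gives the second.
\end{proof}

As an example, we compute
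\[
X_i\ins\CI_a(\one)=X_i\CI_a(\one)+\CI_a(X_i)+h\,\CI_{a-\epsilon_i}(\one).
\]
The last term is dual to the term $h\,X_i\otimes\CI_a(\one)$ of $\Delta_1\CI_{a-\epsilon_i}(\one)$.

\section{Applications}\label{sec:applications}

In this section, we identify the case $h=0$ with the classical structures, which completes the proof of Theorem~\ref{thm:main}. We then locate the coproducts of \cite{BS} and \cite{BHZ} at $h=1$.

\subsection{The undeformed structures}

Given a scaling $\mathfrak s\in\N_{>0}^{d+1}$, the \emph{grading} of a tree or a forest is $\sum_i\mathfrak s_in_i$, where $n\in\N^{d+1}$ is the sum of the multi-indices on its edges.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) is Theorem~\ref{thm:plug}, part (ii) consists of Theorems~\ref{thm:graft} and~\ref{thm:theta}, and part (iii) is Theorem~\ref{thm:ins}. We prove (iv).

In \eqref{eq:rootplug}, a factor $h^{|\ell|}$ comes with a decrease by $\ell$ of the sum of the edge decorations. All our products are built from $\circledast$ and from operations which preserve this sum and do not involve $h$. They are therefore polynomial in $h$, and every term carrying a positive power of $h$ has strictly lower grading than the constant term. At $h=0$, the product $\circledast$ is the tree product, and the definitions become those of the undeformed plugging, grafting and insertion.

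For the coproducts, let $T^{\mathfrak n}_{\mathfrak e}$ be the tree $T$ with node decorations $\mathfrak n$ and edge decorations $\mathfrak e$. Starting from the root, the recursion \eqref{eq:Delta2} either keeps or cuts each edge that it meets, and it splits the monomial at each node that it keeps. Hence
\begin{equation}\label{eq:closed}
\Delta_2T^{\mathfrak n}_{\mathfrak e}=\sum_A\sum_{\mathfrak m,\varepsilon}\frac{h^{|\varepsilon|}}{\varepsilon!}\binom{\mathfrak n}{\mathfrak m}\,(T/A)^{[\mathfrak n-\mathfrak m]}_{\mathfrak e+\varepsilon}\otimes A^{\mathfrak m+\bar\varepsilon}_{\mathfrak e}.
\end{equation}
Here $A$ runs over the subtrees containing the root, and $\mathfrak m\le\mathfrak n$ is supported on the nodes of $A$. The map $\varepsilon$ assigns a multi-index to each edge outside $A$ whose endpoint nearer the root lies in $A$, and $\bar\varepsilon$ collects these multi-indices at those endpoints. The bracket adds up the decorations of nodes that are contracted together.

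In \eqref{eq:Delta1}, the map $\Delta_2$ extracts a subtree at the root, and $\Delta_\circ$ restarts the procedure above each cut edge. So $\Delta_1$ is given by \eqref{eq:closed} with the two factors exchanged, where $A$ now runs over the spanning subforests of $T$ and each component is contracted to a node.

At $h=0$, only $\varepsilon=0$ contributes. Then $\Delta_2$ is the sum over admissible cuts and $\Delta_1$ is the sum over extractions and contractions, with the node decorations shared binomially. For $\mathfrak n=0$, these are the Butcher-Connes-Kreimer coproduct, a tree being identified with the forest of its branches, and the extraction-contraction coproduct of \cite{CEM}, both with decorated edges. Finally, at $h=0$, \eqref{eq:DCK} gives $\bDCK=\DCK$ on $S(\CP)$ and
\[
\DCK\CI_a(X^k\tau_0)=\CI_a(X^k\tau_0)\otimes\one+\bigl(\id\otimes\CI_a(X^k\,\cdot)\bigr)\DCK\tau_0,\qquad\tau_0\in S(\CP).
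\]
This is the recursion defining the Butcher-Connes-Kreimer coproduct on typed decorated forests \cite{CK,Foi21}.
\end{proof}

\subsection{Numerical Analysis and Regularity Structures}

Let $h=1$. As in \cite[Section 4]{BM}, the theorem concerns the coproducts before the truncations by order or by degree that are made in applications, and without the colours and extended decorations of \cite{BHZ}.

The coproduct of \cite{BS} is \eqref{eq:DCK} with the two factors exchanged, for a single polynomial variable, which is time. Its nodes also carry frequencies, which are never modified. In a planted tree, every node other than the root has exactly one edge below it. Its frequency can thus be stored in the type of that edge, since $\mathfrak L$ is allowed to be infinite. Theorems~\ref{thm:graft} and~\ref{thm:theta} then apply as they stand.

The recentering coproduct of \cite{BHZ} is \eqref{eq:Delta2} with the two factors exchanged, and the renormalisation coproduct is \eqref{eq:Delta1}. By Theorems~\ref{thm:plug} and~\ref{thm:ins}, they arise from $\plug$ and $\ins$ through the Guin-Oudom procedure. Their cointeraction is the second identity of Lemma~\ref{lem:coint}, since $M_{\one+x}=(\scal{\ee^x,\cdot}\otimes\id)\Delta_1$ and $M^\circ_{\one+x}=(\scal{\ee^x,\cdot}\otimes\id)\Delta_\circ$ for $x\in\CT'$. We have thus recovered Theorems 4.1 to 4.4 of \cite{BM}.

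\appendix
\section{Symbolic index}

\begin{center}
\begin{tabular}{lll}
\toprule
Symbol&Meaning&Defined in\\
\midrule
$\CT,\ \CP,\ \CF$&Trees, planted trees, forests&Section 2.1\\
$\CC,\ \CK$&Tree viewed as a forest, merging of roots&Section 2.1\\
$N_g,\ M_g$&Multiplication by $g$ at every node, and its adjoint&\eqref{eq:NM}\\
$\bullet,\ \delta$&Pre-Lie product and coaction built from $\diamond$&\eqref{eq:prelie}, \eqref{eq:delta}\\
$\circledast$&Deformed plugging at the root&\eqref{eq:rootplug}\\
$\plug,\ \star_2,\ \Delta_2$&Plugging, its associative product and the dual&Section 3.1\\
$\graft,\ \star_0,\ \DCK$&Grafting, its associative product and the dual&Section 3.2\\
$\ins,\ \star_1,\ \Delta_1$&Insertion, its associative product and the dual&Section 3.3\\
\bottomrule
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{BB}
I.~Bailleul, Y.~Bruned.
\emph{Renormalised singular stochastic PDEs}.
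arXiv:2101.11949.

\bibitem{Bru}
Y.~Bruned.
\emph{Recursive formulae in regularity structures}.
Stoch. Partial Differ. Equ. Anal. Comput. \textbf{6} (2018), 525--564.

\bibitem{BHZ}
Y.~Bruned, M.~Hairer, L.~Zambotti.
\emph{Algebraic renormalisation of regularity structures}.
Invent. Math. \textbf{215} (2019), 1039--1156.

\bibitem{BK}
Y.~Bruned, F.~Katsetsiadis.
\emph{Post-Lie algebras in regularity structures}.
Forum Math. Sigma \textbf{11} (2023), e98.

\bibitem{BM}
Y.~Bruned, D.~Manchon.
\emph{Algebraic deformation for (S)PDEs}.
J. Math. Soc. Japan \textbf{75} (2023), 485--526. arXiv:2011.05907.

\bibitem{BS}
Y.~Bruned, K.~Schratz.
\emph{Resonance-based schemes for dispersive equations via decorated trees}.
Forum Math. Pi \textbf{10} (2022), e2.

\bibitem{But}
J.~C.~Butcher.
\emph{An algebraic theory of integration methods}.
Math. Comp. \textbf{26} (1972), 79--106.

\bibitem{CEM}
D.~Calaque, K.~Ebrahimi-Fard, D.~Manchon.
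\emph{Two interacting Hopf algebras of trees: a Hopf-algebraic approach to composition and substitution of B-series}.
Adv. in Appl. Math. \textbf{47} (2011), 282--308.

\bibitem{CHV}
P.~Chartier, E.~Hairer, G.~Vilmart.
\emph{Algebraic structures of B-series}.
Found. Comput. Math. \textbf{10} (2010), 407--427.

\bibitem{CK}
A.~Connes, D.~Kreimer.
\emph{Hopf algebras, renormalization and noncommutative geometry}.
Comm. Math. Phys. \textbf{199} (1998), 203--242.

\bibitem{DSV}
V.~Dotsenko, S.~Shadrin, B.~Vallette.
\emph{Pre-Lie deformation theory}.
Mosc. Math. J. \textbf{16} (2016), 505--543.

\bibitem{Foi21}
L.~Foissy.
\emph{Algebraic structures on typed decorated rooted trees}.
SIGMA \textbf{17} (2021), 086.

\bibitem{Foi25}
L.~Foissy.
\emph{Construction of pre- and post-Lie algebras for stochastic PDEs}.
arXiv:2506.03767, doi:10.46298/jonas.17868.

\bibitem{Ger}
M.~Gerstenhaber.
\emph{On the deformation of rings and algebras: III}.
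Ann. of Math. \textbf{88} (1968), 1--34.

\bibitem{GO}
D.~Guin, J.-M.~Oudom.
\emph{On the Lie enveloping algebra of a pre-Lie algebra}.
J. K-Theory \textbf{2} (2008), 147--167.

\bibitem{Hai}
M.~Hairer.
\emph{A theory of regularity structures}.
Invent. Math. \textbf{198} (2014), 269--504.

\bibitem{LR}
J.-L.~Loday, M.~Ronco.
\emph{Combinatorial Hopf algebras}.
In: Quanta of Maths, Clay Math. Proc. \textbf{11} (2010), 347--383.

\end{thebibliography}
\end{document}
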